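# Long range scattering for the Maxwell–Schrödinger system: a short proof for large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre and Velo constructed modified wave operators for the three dimensional Maxwell–Schrödinger system in the Coulomb gauge, for asymptotic data of any size. We give a short proof of their theorem, with the same assumptions, asymptotic functions and convergence rates. The unknowns of our fixed point argument are the charge and current densities. Conservation of charge then makes the long range interaction a small perturbation, so that no equation for the phase has to be solved.

*MS Classification:* 35P25, 35B40, 35Q40.

*Key words:* long range scattering, modified wave operators, Maxwell–Schrödinger system, continuity equation.

## 1. Introduction

The subject of this paper is the large time behaviour of the Maxwell–Schrödinger (MS) system in $\mathbb R^{3+1}$, which couples a charged quantum particle to its own electromagnetic field. In the Coulomb gauge $\nabla\cdot A=0$ it reads

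$$i\partial_tu=-\tfrac12\Delta_Au+g(|u|^2)u,\qquad \Box A=P\,\mathrm{Im}\,\bar u\nabla_Au .\tag{1.1}$$

Here $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A^2$, $g(\rho)=(-\Delta)^{-1}\rho$, and $P$ projects on divergence free fields. The Cauchy problem is globally well posed in suitable Sobolev spaces [10]. The potentials decay only like $t^{-1}$. The asymptotic form of $u$ therefore contains a logarithmically divergent phase, and the wave operators must be modified.

There are two approaches to that problem. The direct one, which goes back to Ozawa [12], estimates the difference between the solution and its asymptotic form. It was applied to (1.1) in [17], [15] and [2], always for small Schrödinger data. Ginibre and Velo removed the smallness condition, first for vanishing Maxwell data [1] and then in general in [3], which we call GV. They split $u$ into an amplitude and a phase, both unknown, and solve the resulting coupled system by a long chain of energy estimates. Uniqueness is studied further in [4], the proof is reviewed in [5], and the Lorenz gauge is treated in [9]. We know of no other proof of the theorem of GV.

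We prove that theorem, namely Propositions 7.1 and 7.2 of GV, by the direct approach. Three things make the proof short.

1. We iterate on the charge and current densities. Each iterate then obeys the continuity equation, which yields a positive power of the small time parameter in the only critical term. The phase is a given function.
2. All derivative estimates of the Schrödinger function come from one energy inequality for a linear equation.
3. The derivation $t\partial_t$ commutes with the integral operator that solves the Maxwell equation, so that time derivatives are handled by the Leibniz rule.

The use of local conservation of charge in long range scattering is due to Nakanishi [11], for the Hartree equation. Ginibre and Velo [6] carried it over to the wave–Schrödinger system with vanishing wave data, and the interpolation that we use appears there. Other large data methods, for the nonlinear Schrödinger equation, are given in [8] and [14]. From GV we take the change of variables, the asymptotic functions, the method of Lemmas 3.1 and 3.2, and the idea of reaching $H^3$ through one time derivative and one covariant gradient. The support condition (H1) below comes from [17]. No result of those papers is assumed. We use only Sobolev and Hardy inequalities, classical facts on the free wave equation, and Kato's theorem on linear propagators over compact time intervals.

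Section 2 explains the method and Section 3 contains preliminary estimates. Section 4 treats the linear Schrödinger equation. The fixed point argument is given in Section 5 under general assumptions, which are checked in Section 6. The final results are in Section 7, where we also point out a regularity assertion of GV on the free Maxwell field that needs an extra assumption (Remark 7.1).

## 2. Heuristics and formal computations

Let $\omega=(-\Delta)^{1/2}$ and $U(t)=e^{it\Delta/2}$. Given real divergence free data $(A_+,\dot A_+)$, we set $A_0=(\cos\omega t)A_++\omega^{-1}(\sin\omega t)\dot A_+$ and write the Maxwell equation as

$$A(t)=A_0(t)+\int_t^\infty\omega^{-1}\sin(\omega(s-t))\,P\,\mathrm{Im}(\bar u\nabla_Au)(s)\,ds.\tag{2.1}$$

We move infinite time to time zero by setting

$$u(t,x)=(it)^{-3/2}e^{ix^2/2t}\,\overline{v(1/t,x/t)},\qquad A(t,x)=-t^{-1}B(1/t,x/t),\tag{2.2}$$

and we define $B_0$ from $A_0$ in the same way. Let $D=t\partial_t$. For real potentials $K,V$ we set $\mathcal J(w,K)=\mathrm{Im}\,\bar w\nabla_Kw$ and

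$$\begin{aligned}H(K,V)&=-\tfrac t2\Delta_K+V=-\tfrac t2\Delta+L(K,V),\\ L(K,V)&=itK\cdot\nabla+\tfrac{it}2(\nabla\cdot K)+\tfrac t2K^2+V.\end{aligned}\tag{2.3}$$

For a vector field $M(t,x)$ we set

$$\mathcal F(M)(t)=\int_1^\infty\nu^{-3}\,\omega^{-1}\sin(\omega(\nu-1))\big[(PM)(t/\nu,\cdot/\nu)\big]\,d\nu .\tag{2.4}$$

A *source* is a pair $z=(\rho,J)$ of a real function and a real vector field. The potentials generated by a source, and the source generated by a wave function, are

$$G(z)=\mathcal F(tJ-x\rho),\quad W(z)=x\cdot G(z)+g(\rho),\qquad \zeta(w,K)=\big(|w|^2,\mathcal J(w,K)\big).\tag{2.5}$$

Substituting (2.2), and $s=t\nu$ in (2.1), turns the MS system into

$$iDv=H\big(B,\;x\cdot B+g(|v|^2)\big)v,\qquad B=B_0+G(\zeta(v,B)).\tag{2.6}$$

In Section 6 we define an explicit amplitude $w_a$, phase $\varphi_a$ and source $z_a=(\rho_a,J_a)$ from the Schrödinger datum $u_+$. We set $v_a=e^{-i\varphi_a}w_a$ and

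$$B_a=B_0+G(z_a),\qquad K_a=\nabla\varphi_a+B_a,\qquad V_a=x\cdot B_0+W(z_a)-D\varphi_a.\tag{2.7}$$

In terms of $w=e^{i\varphi_a}v$ and $K=\nabla\varphi_a+B$, the system (2.6) is

$$iDw=H(K,V)w,\qquad (K,V)=\big(K_a+G(z),\,V_a+W(z)\big),\qquad z=\zeta(w,K)-z_a.\tag{2.8}$$

We solve it by iterating the map $\Gamma:z\mapsto(K,V)\mapsto w\mapsto\zeta(w,K)-z_a$.

An error of order $m(t)$ in $w$ produces an error of order $m$ in $\rho$, hence in $V$, hence again in $w$. No power of $t$ is gained, and this is the origin of the smallness condition in the direct approach. However, $V$ is one derivative smoother than $\rho$, so only the $H^{-1}$ norm of the error in $\rho$ matters. Moreover, any solution of $iDw=H(K,V)w+f$ satisfies

$$D|w|^2=-t\,\nabla\cdot\mathcal J(w,K)+2\,\mathrm{Im}\,\bar wf.\tag{2.9}$$

It will follow that the error in $\rho$ is $O(t^{1/2}m)$ in $H^{-2}$, and therefore $O(t^{1/4}m)$ in $H^{-1}$. The factor $t^{1/4}$ replaces the smallness of the data.

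Let $(u_a,A_a)$ correspond to $(v_a,B_a)$ through (2.2). The following is an abridged form of the main result, Proposition 7.3.

**Proposition 2.1.** *Let $(u_+,A_+,\dot A_+)$ satisfy (H1)–(H3) of Section 3. Then (1.1), (2.1) has a solution for large $t$, unique in a suitable class, such that*
$$\|u-u_a\|_2+t^{1/2}\|\nabla(A-A_a)\|_2\le Ct^{-2}(1+\ln t)^4 .$$

The map $(u_+,A_+,\dot A_+)\mapsto(u,A)$ is the modified wave operator.

## 3. Notation and preliminary estimates

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$, $\|\cdot\,;E\|$ for that of a space $E$, and $\langle x\rangle=(1+x^2)^{1/2}$. For $k\ge1$ let
$$\ddot H^k=\{f\in L^6:\nabla f\in H^{k-1}\},\qquad \dot H^1=\ddot H^1,\qquad Z^k=\{f\in H^k:xf\in H^{k-1}\}.$$
Until Proposition 7.3 the time $t$ lies in $I=(0,\tau]$ with $\tau\le1$, and constants do not depend on $\tau$. We set

$$\ell=1-\ln t,\quad h=t^2\ell^4,\quad \Lambda=(1-t\Delta)^{1/2},\quad |f|_k=\|\Lambda^kf\|_2+\|\Lambda^{k-1}xf\|_2.\tag{3.1}$$

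The spaces $H^k_t$ and $Z^k_t$ are $H^k$ and $Z^k$ with the norms $\|\Lambda^kf\|_2$ and $|f|_k$. The norms of $H^k$ and $Z^k$ are those at $t=1$.

We write $f=O(m;E)$ if $\|f(t);E\|\le Cm(t)$ on $I$. We write $f=O^1(m;E)$ if $f$ is locally Lipschitz in $t$ and both $f$ and $Df$ are $O(m;E)$. By the Leibniz rule, a product estimate for $O$ also holds for $O^1$.

The definitions give

$$\begin{gathered}t^{k/2}\|f;Z^k\|\le|f|_k\le\|f;Z^k\|,\qquad t^{1/2}|\nabla f|_k\le C|f|_{k+1},\\ |f|_2^2\le C|f|_1|f|_3,\qquad |f|_3\le C(|f|_1+t|\Delta f|_1).\end{gathered}\tag{3.2}$$

Since $xU(t)=U(t)(x-it\nabla)$, the operators $U(\pm t)$ are uniformly bounded on $Z^k$ and $Z^k_t$. We use the standard inclusions

$$H^2\cdot H^k\subset H^k\ \ (|k|\le2),\qquad H^1\cdot L^2\subset H^{-1},\qquad \dot H^1\cdot H^2\subset H^1,\qquad\dot H^1\cdot Z^2\subset Z^1.\tag{3.3}$$

For $k\ge2$ the space $\ddot H^k\subset L^\infty$ is an algebra. It acts by multiplication on $\dot H^1$ and, uniformly in $t$, on $H^n_t$ and $Z^n_t$ for $1\le n\le k$.

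Hölder's inequality and the rescaled Sobolev inequalities $\|f\|_3\le Ct^{-1/4}\|\Lambda f\|_2$ and $\|f\|_\infty\le Ct^{-3/4}\|\Lambda^2f\|_2$ give

$$|af|_1\le Ct^{-1/4}\|a;\dot H^1\|\,|f|_2,\tag{3.4}$$
$$|af|_1\le C\|\Lambda a\|_2\,\|f;Z^3\|,\tag{3.5}$$
$$|af|_1\le C(\|a\|_\infty+t^{1/2}\|\nabla a\|_\infty)\,|f|_1.\tag{3.6}$$

For real $\theta$ and $k\le3$, induction on $k$ with $\nabla(e^{i\theta}f)=e^{i\theta}(\nabla f+if\nabla\theta)$ gives

$$\|\Lambda^ke^{i\theta}f\|_2\le C\big(1+t^{1/2}\|\nabla\theta;\ddot H^2\|\big)^k\|\Lambda^kf\|_2,\tag{3.7}$$

and hence the same bound for $|\cdot|_k$.

We next estimate the potentials in terms of their sources.

**Lemma 3.1.** *Let $k\ge-1$ be an integer, let $m=t^\alpha\ell^\mu$ with $\alpha,\mu\ge0$, and let $\langle x\rangle M=O(m;H^k)$. Then $g(M)=O(m;\ddot H^{k+2})$ and*

$$\begin{aligned}\omega^{k+1}\mathcal F(M)&=O(m;L^2)&&\text{if }\alpha>-\tfrac12-k,\\ \omega^{k+1}\,x\cdot\mathcal F(M)&=O(m;L^2)&&\text{if }\alpha>\tfrac12-k.\end{aligned}\tag{3.8}$$

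*The functions in (3.8) are continuous in $t$. If $\mu=0$ and $\alpha>\frac12-k$, the operator bounds in (3.8) are at most $C(\alpha+k-\frac12)^{-1}$. The same statements hold for $O^1$.*

**Proof.** The dual of Hardy's inequality $\|\langle x\rangle^{-1}f;H^1\|\le C\|\nabla f\|_2$ is $\|\omega^{-1}M\|_2\le C\|\langle x\rangle M;H^{-1}\|$. This gives the bound on $g$. Together with the identity $x\cdot PM=\sum P_{ij}(x_iM_j)-2\omega^{-2}\nabla\cdot M$, it also gives
$$\|PM;H^k\|+\|x\cdot PM;H^k\|\le C\|\langle x\rangle M;H^k\| .$$

The commutator of $x$ with a radial Fourier multiplier has symbol parallel to $\xi$, so its scalar product with a divergence free field vanishes. Hence $x\cdot\mathcal F(M)$ is given by (2.4) with $\nu^{-2}$ and $x\cdot PM$ in place of $\nu^{-3}$ and $PM$. By scaling,
$$\|\omega^k\sin(\omega(\nu-1))[f(\cdot/\nu)]\|_2=\nu^{3/2-k}\|\omega^k\sin(\omega(1-1/\nu))f\|_2\le C\nu^{3/2-k}\|f;H^k\|,$$
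also for $k=-1$. The two norms in (3.8) are therefore bounded by constants times $\int_1^\infty\nu^{-3/2-k}m(t/\nu)\,d\nu$ and $\int_1^\infty\nu^{-1/2-k}m(t/\nu)\,d\nu$. We conclude with $m(t/\nu)\le\nu^{-\alpha}(1+\ln\nu)^\mu m(t)$.

Continuity follows by dominated convergence, with $t/\nu$ as the integration variable. Finally, $D\mathcal F(M)=\mathcal F(DM)$. ∎

The integrals converge absolutely and the integrands lie in $H^{k+1}$. For $k\ge1$ we thus have $\mathcal F(M)=O(m;\ddot H^{k+1})$ and $\nabla(x\cdot\mathcal F(M))=O(m;\ddot H^k)$. If $\alpha>1/2$, we also have $x\cdot\mathcal F(M)=O(m;\ddot H^{k+1})$.

We now state the assumptions of GV on the data. As in [5] we set $w_+=\overline{\hat u_+}$. In (H2) and (H3), $j,k\in\{0,1\}$, and $(y_0,y_1)$ stands for each of the pairs $(A_+,\dot A_+)$ and $(x\cdot A_+,x\cdot\dot A_+)$.

**(H1)** $w_+\in Z^5$ and $\operatorname{supp}w_+\subset\{x:||x|-1|\ge\eta\}$ for some $\eta>0$.

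**(H2)** The functions $f_n=(x\cdot\nabla)^j\nabla^ky_n$ satisfy $f_0,\ \omega^{-1}f_1\in L^2$ and $\nabla^2f_0,\ \nabla f_1\in L^1$.

**(H3)** For large $\lambda$,
$$\|\nabla^k(x\cdot\nabla)^jy_0;L^2(|x|\ge\lambda)\|+\|(x\cdot\nabla)^jy_1;(L^2\cap L^{6/5})(|x|\ge\lambda)\|\le C/\lambda .$$

Let $\check B_0=t^{-1}x\cdot B_0$ and $S=t\partial_t+x\cdot\nabla+1$.

**Lemma 3.2.** *Assume (H1)–(H3). Let $b$ be one of $B_0$, $\check B_0$, $DB_0$, $D\check B_0$, and let $k,n\in\{0,1\}$. Then*

$$\|\nabla^kb\|_\infty\le Ct^{-k},\qquad\|\nabla^kb\|_2\le Ct^{1/2-k},\tag{3.9}$$
$$\|(\nabla^kb)\nabla^nw_+\|_2\le Ct^{3/2-k},\qquad\|\langle x\rangle\, b\,\nabla^nw_+\|_2\le Ct.\tag{3.10}$$

**Proof.** Since $\nabla\cdot A_0=0$, the function $x\cdot A_0$ is a free wave. The operator $S$ maps the free wave with data $(y_0,y_1)$ to that with data $((1+x\cdot\nabla)y_0,(2+x\cdot\nabla)y_1)$. Put $T=1/t$. Then $b(t,x)=\pm T\,y(T,Tx)$, where $y$ is $S^jA_0$ or $S^j(x\cdot A_0)$ with $j\le1$.

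A free wave $f$ with data $(f_0,f_1)$ satisfies the classical bounds [16]
$$\|f(T)\|_2\le\|f_0\|_2+\|\omega^{-1}f_1\|_2,\qquad\|f(T)\|_\infty\le CT^{-1}(\|\nabla^2f_0\|_1+\|\nabla f_1\|_1).$$
Applied to $\nabla^ky$, they give (3.9).

By Huygens' principle, $y(T)$ is unchanged on $\{||x|-T|\ge\eta T\}$ if we multiply its data by a smooth cutoff equal to $0$ for $|x|\le\eta T/3$ and to $1$ for $|x|\ge2\eta T/3$. By (H3), the new data are $O(T^{-1})$ in $H^1\times(L^2\cap L^{6/5})$, so the new wave is $O(T^{-1})$ in $H^1$. Hence $\|\nabla^kb;L^2(\operatorname{supp}w_+)\|\le Ct^{3/2-k}$. Since $\langle x\rangle\nabla^nw_+\in L^\infty$, (3.10) follows. ∎

## 4. The linear Schrödinger equation

We consider

$$iDq=Hq+f,\qquad H=H(K,V),\qquad K=B_0+\tilde K,\qquad V=x\cdot B_0+\tilde V,\tag{4.1}$$

where $B_0$ satisfies (3.9) and

$$\tilde K,\ t^{-1/2}\tilde V=O(\ell;\ddot H^2)\cap O^1(\ell;\dot H^1),\qquad\nabla\cdot\tilde K=O^1(\ell;\dot H^1).\tag{4.2}$$

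We use the following case of Kato's theorem [7]; see also [13]. Let $\mathcal H(t)$, for $t$ in a compact interval, be self-adjoint in $L^2$ with domain $H^2$, and Lipschitz in $t$ as an operator from $H^2$ to $L^2$. Then $i\partial_tq=\mathcal Hq$ has a unitary propagator, which is jointly strongly continuous in $L^2$ and in $H^2$. For data in $H^2$ it yields solutions in $\mathcal C(H^2)\cap\mathcal C^1(L^2)$.

**Proposition 4.1.** *Let $\tau$ be sufficiently small, depending on the constants in (3.9) and (4.2).*

*(1) Let $f=O(t;Z^1_t)$. Then (4.1) has a unique solution $q\in L^\infty(I,L^2)$ with $\|q(t)\|_2\to0$ as $t\to0$. It satisfies*

$$|q(t)|_1\le C\int_0^t(t/s)^{1/2}\,|f(s)|_1\,\frac{ds}s .\tag{4.3}$$

*(2) Let $f=O^1(m;Z^1_t)$ with $m=t^{7/4}$ or $m=h$. Then $q\in\mathcal C(I,Z^3)\cap\mathcal C^1(I,Z^1)$ and $|q|_3+|Dq|_1\le Cm$.*

**Proof.** We have
$$L\equiv L(K,V)=it(B_0+\tilde K)\cdot\nabla+t(\tfrac12B_0^2+\check B_0)+tB_0\cdot\tilde K+c,$$
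where $c=\frac{it}2\nabla\cdot\tilde K+\frac t2\tilde K^2+\tilde V=O^1(t^{1/2}\ell;\dot H^1)$.

Multiplication by an element of $\dot H^1$ maps $H^{2/3}$ to $L^2$ and $H^{5/3}$ to $H^1$. Hence $L$ is locally Lipschitz in $t$ as an operator from $H^{\sigma+5/3}$ to $H^\sigma$, for $0\le\sigma\le1$. In particular $H$ is self-adjoint on $H^2$, and Kato's theorem applies to $H/t$. The propagator $U_H$ is strongly continuous in $H^\sigma$ for $0\le\sigma\le2$, by interpolation.

Pairing (4.1) with $U_H(\cdot,t)\phi$ for $\phi\in H^2$ shows that any solution in $L^\infty_{\rm loc}(I,L^2)$ that tends to zero at $t=0$ is given by

$$q(t)=-i\int_0^tU_H(t,s)f(s)\,\frac{ds}s.\tag{4.4}$$

Conversely, (4.4) defines such a solution.

*Part (1).* Let $q$ solve the homogeneous equation with $q(s)\in H^2\cap Z^1$, and let $\theta=\min(\langle x\rangle,\lambda)$. From (2.9), and by differentiating $\langle q,-\Delta_Kq\rangle$, we obtain
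$$D\|\theta q\|_2\le t\|\nabla_Kq\|_2,\qquad D\|\nabla_Kq\|_2^2=2\,\mathrm{Im}\langle\nabla_Kq,(DK+\nabla V)q\rangle .$$
Now $\|K\|_\infty\le C\ell$ and $DK+\nabla V=O(\ell;L^\infty+L^6)$, so that $\|(DK+\nabla V)q\|_2\le C\ell t^{-1/4}\|\Lambda q\|_2$. Therefore $e=\|\theta q\|_2+t^{1/2}\|\nabla_Kq\|_2$ satisfies
$$De\le(\tfrac12+Ct^{1/4}\ell)\,e .$$
Integrating and letting $\lambda\to\infty$ gives $|q(t)|_1\le C(t/s)^{1/2}|q(s)|_1$ for $t\ge s$. This extends to all data in $Z^1$ by density, and (4.3) follows from (4.4).

*Part (2), regularity.* Suppose first that $f$ vanishes near $t=0$. The function $y=(H+i)^{-1}f$ is locally Lipschitz in $H^2$, and $q+y$ solves (4.1) with source $iy+iDy\in L^\infty(H^2)$. Hence $q\in\mathcal C(H^2)\cap\mathcal C^1(L^2)$. So far we have used only that $f$ is Lipschitz in $L^2$.

The function $\dot q=\partial_tq$ solves

$$iD\dot q=H\dot q+t^{-1}\big((DL-L)q+Df-f\big).\tag{4.5}$$

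If $q\in\mathcal C(H^{\sigma+5/3})$ with $0\le\sigma\le1$, then (4.4) and (4.5) give $\dot q\in\mathcal C(H^\sigma)$, and (4.1) gives $q\in\mathcal C(H^{\sigma+2})$. Taking $\sigma=\frac13,\frac23,1$ in turn, we find $q\in\mathcal C(H^3)\cap\mathcal C^1(H^1)$.

By Part (1), $xq\in L^\infty(L^2)$. It solves (4.1) with source $xf+t\nabla_Kq$, which is Lipschitz in $L^2$. Hence $xq\in\mathcal C(H^2)\cap\mathcal C^1(L^2)$.

*Part (2), estimate.* By (3.6) and (3.9), the functions $B_0$, $B_0^2$, $\check B_0$ and their images under $D$ act on $Z^1_t$ with norm at most $Ct^{-1/2}$. With (3.2) and (3.4), this gives

$$|Lq|_1+|(DL)q|_1\le C|q|_2+Ct^{1/4}\ell\,|q|_3\le\varepsilon|q|_3+C_\varepsilon|q|_1\tag{4.6}$$

for any $\varepsilon>0$, provided $\tau\le\tau(\varepsilon)$. Fix $t_1\in I$ and set
$$F=\sup_{t\le t_1}t^{-5/3}(|f|_1+|Df|_1),\qquad X=\sup_{t\le t_1}t^{-5/3}|q|_3<\infty .$$
For $t\le t_1$, (4.3) gives $|q|_1\le CFt^{5/3}$. Since $5/3>3/2$, the same inequality applied to (4.5) gives $|Dq|_1\le C(\varepsilon X+C_\varepsilon F)t^{5/3}$. Since $\frac t2\Delta q=Lq+f-iDq$, the last inequality in (3.2) gives $X\le C(\varepsilon X+C_\varepsilon F)$. Choosing $\varepsilon$ small, we obtain
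$$|q|_3+|Dq|_1\le CFt^{5/3}\qquad(t\le t_1).$$

A general $f$ is the limit in the norm $F$ of $\vartheta(nt)f$, where $\vartheta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The regularity and the last estimate therefore extend to it. We conclude by taking $t=t_1$, since $F\le Ct_1^{-5/3}m(t_1)$. ∎

## 5. The Cauchy problem at time zero

For a source $z=(\rho,J)$ we define the time dependent norms

$$\|z;Y^k\|=\|\langle x\rangle^2\rho;H^k\|+t\|\langle x\rangle J;H^k\|,\qquad\|z;Y\|=\|z;Y^{-1}\|+t^{1/2}\|z;Y^0\|,\tag{5.1}$$

and we set $N_\alpha(z)=\sup_It^{-\alpha}\|z;Y\|$. We say that $z$ is *of size $m$* if

$$\begin{aligned}\langle x\rangle^2\rho&=O^1(m;L^2)\cap O(t^{-1/2}m;H^1),\\ \langle x\rangle J&=O^1(t^{-1/2}m;L^2)\cap O(t^{-3/2}m;H^1).\end{aligned}\tag{5.2}$$

Throughout this section we assume the following.

**(A1)** $w_a\in\mathcal C^1((0,1],Z^3)$ and $w_a=O^1(1;Z^3)$.

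**(A2)** $B_0$ satisfies (3.9), $K_a-B_0=O^1(\ell;\ddot H^2)$, and $V_a-x\cdot B_0=O(t\ell^2;\ddot H^2)\cap O^1(t\ell^2;\dot H^1)$.

**(A3)** The remainder $R_1=H(K_a,V_a)w_a-iDw_a$ is $O^1(h;Z^1_t)$. The remainder $R_2=\zeta(w_a,K_a)-z_a$ is of size $h$.

Let $\mathcal R$ be the set of sources on $I$ that are locally Lipschitz in $Y$ and satisfy

$$\|z;Y\|+\|Dz;Y\|\le t^{7/4},\qquad\|z;Y^1\|\le t^{1/2}.\tag{5.3}$$

These bounds pass to weak limits, so $\mathcal R$ is complete for the distance $N_{7/4}(z-z')$.

Let $m=t^\alpha\ell^\mu$ with $\alpha>3/2$. By Lemma 3.1 with $k=-1,0$, the bound $z=O(m;Y)$ implies

$$G(z),\ x\cdot G(z)=O(m;H^1_t),\qquad g(\rho)=O(m;\dot H^1),\tag{5.4}$$

and likewise for $O^1$. For $z\in\mathcal R$, the case $k=1$ adds $G(z),W(z)=O(t^{1/2};\ddot H^2)$. The potentials $(K,V)$ in (2.8) thus satisfy (4.2), uniformly on $\mathcal R$. We take $\tau$ small enough for Proposition 4.1 to apply.

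We first compare two configurations at a fixed time.

**Lemma 5.1.** *Let $w,w'$ have norm at most $\lambda$ in $Z^3$, with $\lambda\ge1$. Let $K-B_0$ and $K'-B_0$ be $O(\ell^\mu;\ddot H^2)$. Suppose that $G=K-K'$ is divergence free and that $V-V'=x\cdot G+\gamma$. Set $q=w-w'$ and $(\delta\rho,\delta J)=\zeta(w,K)-\zeta(w',K')$. Then*

$$|(H(K,V)-H(K',V'))w'|_1\le C\lambda\big(\|\Lambda G\|_2+\|\Lambda(x\cdot G)\|_2+\|\gamma;\dot H^1\|\big),\tag{5.5}$$
$$\|\langle x\rangle^2\delta\rho\|_2\le C\lambda\|\langle x\rangle q\|_2,\tag{5.6}$$
$$\|\langle x\rangle^2\delta J;H^{-1}\|\le C\lambda^2\big(\ell^\mu\|\langle x\rangle q\|_2+\|\nabla G\|_2\big),\tag{5.7}$$
$$\|\langle x\rangle\delta J\|_2\le C\lambda^2\big(\ell^\mu\|\langle x\rangle q\|_2+\|\nabla G\|_2+\|\nabla q\|_2\big).\tag{5.8}$$

**Proof.** We have

$$H(K,V)-H(K',V')=itG\cdot\nabla+\tfrac t2(K+K')\cdot G+x\cdot G+\gamma .\tag{5.9}$$

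We estimate the first and last terms by $\dot H^1\cdot Z^2\subset Z^1$. For the other two we use (3.5) and the fact that $K$ and $K'$ act on $Z^1_t$ with norm at most $Ct^{-1/2}$. This proves (5.5).

Let $Q(f,f')=\frac12\mathrm{Im}(\bar f\nabla f'+\bar f'\nabla f)$. Then

$$\delta\rho=\mathrm{Re}\,\bar q(w+w'),\qquad\delta J=Q(q,w+w')-K\delta\rho-G|w'|^2.\tag{5.10}$$

If $\|f';Z^3\|\le1$, then $\langle x\rangle f'$ and $\nabla f'$ are bounded in $H^2$, and $\langle x\rangle\nabla f'$ is bounded in $H^1$. For $k=0,1$, (3.3) therefore gives

$$\begin{aligned}\|\langle x\rangle^2\bar ff';H^k\|&\le C\|\langle x\rangle f;H^k\|,&\|\langle x\rangle Q(f,f');H^k\|&\le C\|f;Z^{k+1}\|,\\ \|\langle x\rangle^2Q(f,f');H^{-1}\|&\le C\|\langle x\rangle f\|_2,&\|\langle x\rangle^2G|f'|^2;H^1\|&\le C\|\nabla G\|_2 .\end{aligned}\tag{5.11}$$

Inserting these bounds in (5.10) proves (5.6)–(5.8). ∎

The next lemma defines $\Gamma$ and contains the main step of the proof.

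**Lemma 5.2.** *Let $z\in\mathcal R$ satisfy $z=O^1(m;Y)$, with $m=t^{7/4}$ or $m=h$, and let $(K,V)$ be its potentials in (2.8). Then $iDw=H(K,V)w$ has a unique solution $w=w_a+q$ with $\|q\|_2\to0$ as $t\to0$. It satisfies*

$$w\in\mathcal C(I,Z^3)\cap\mathcal C^1(I,Z^1),\qquad|q|_3+|Dq|_1\le Cm.\tag{5.12}$$

*The source $\Gamma z=\zeta(w,K)-z_a$ is of size $m$, and $\Gamma z=O^1(h;Y)$. For $m=t^{7/4}$ all constants are uniform on $\mathcal R$.*

**Proof.** *The wave function.* Let $G=G(z)$. The equation for $q$ is (4.1) with $f=(H(K,V)-H(K_a,V_a))w_a+R_1$. By (5.4) and (5.5), $f=O(m;Z^1_t)$. The same estimates apply to $Df$, because in (5.9)
$$\tfrac12D\big((K+K_a)\cdot G\big)=K\cdot DG+DK_a\cdot G,$$
and $DK_a$ also acts on $Z^1_t$ with norm at most $Ct^{-1/2}$. Proposition 4.1 now gives (5.12). In particular $w=O(1;Z^3)$, by (3.2).

*The size of the source.* Write $\Gamma z=(\delta\rho,\delta J)+R_2$, with $(w',K')=(w_a,K_a)$ in (5.10). By (5.12),
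$$\|\langle x\rangle q;H^k\|\le Ct^{-k/2}m,\qquad\|q;Z^{k+1}\|\le Ct^{-(k+1)/2}m\qquad(k=0,1),$$
and $Dq$ satisfies these bounds for $k=0$. Moreover $G=O^1(t^{-1/2}m;\dot H^1)$, and
$$D\delta\rho=2\,\mathrm{Re}(\bar wDq+\bar qDw_a),\qquad DQ(q,w+w_a)=2Q(Dq,w)+2Q(q,Dw_a).$$
Each of these products has one factor bounded in $Z^3$. Hence (5.11) gives the bounds (5.2) for all terms of (5.10) except $K\delta\rho$. That term satisfies them too: $K$ acts on $L^2$ with norm at most $C\ell$ and on $H^1$ with norm at most $C/t$, while $DK=O(\ell;L^\infty+L^6)$ and $\langle x\rangle\delta\rho=O(t^{-1/4}m;L^2\cap L^3)$. Since $h\le Cm$, the source $\Gamma z$ is of size $m$.

*The gain.* By (2.9), $\delta\rho=r_1+r_2$ with
$$r_1=-\int_0^t\nabla\cdot\delta J\,ds,\qquad r_2=2\int_0^t\mathrm{Im}(\bar w_aR_1)\,\frac{ds}s .$$
By (A3), $\langle x\rangle^2r_2=O^1(h;L^2)$, and therefore $\langle x\rangle^2r_1=O^1(m;L^2)$. By (5.7), $\langle x\rangle^2\delta J=O(t^{-1/2}m;H^{-1})$, so that $\langle x\rangle^2r_1=O^1(t^{1/2}m;H^{-2})$. Interpolation gives
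$$\langle x\rangle^2r_1=O^1(t^{1/4}m;H^{-1}).$$
By (5.2), the other contributions of $(\delta\rho,\delta J)$ to the $Y$ norm are $O^1(t^{1/2}m)$, and $R_2=O^1(h;Y)$. Since $t^{1/4}m\le h$, we obtain $\Gamma z=O^1(h;Y)$. ∎

The same argument estimates differences. In the rest of this section, $\lesssim$ denotes an inequality up to a factor $C\ell^p$, with $C$ and $p$ independent of the exponent $\beta$ below.

**Lemma 5.3.** *Let $z\in\mathcal R$, with $w,K,V$ as in Lemma 5.2. Let $z'$ be a source with potentials $(K',V')$, and let $w'$ solve $iDw'=H(K',V')w'$. Assume that $w'=O(\ell^\mu;Z^3)$, that $K'-B_0=O(\ell^\mu;\ddot H^2)$, and that $\|w-w'\|_2\to0$ as $t\to0$. Then for all $\beta>3/2$, with $C$ independent of $\beta$,*

$$N_{\beta+1/8}\big(\zeta(w,K)-\zeta(w',K')\big)\le\frac C{\beta-3/2}\,N_\beta(z-z').\tag{5.13}$$

**Proof.** Let $N=N_\beta(z-z')<\infty$ and $\kappa=(\beta-3/2)^{-1}$. In the notation of Lemma 5.1, Lemma 3.1 gives
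$$\|\Lambda G\|_2+\|\Lambda(x\cdot G)\|_2\le C\kappa Nt^\beta,\qquad\|\gamma;\dot H^1\|\le CNt^\beta .$$
The difference $q=w-w'$ solves (4.1) with the source estimated in (5.5). We apply (4.3), using $\ell(s)^\mu\le C(t/s)^{1/2}\ell(t)^\mu$ for $s\le t$. This gives
$$|q|_1\lesssim\frac{1+\kappa}{\beta-1}Nt^\beta\le2\kappa Nt^\beta .$$
By (5.6)–(5.8),
$$\|\langle x\rangle^2\delta\rho\|_2\lesssim\kappa Nt^\beta,\qquad\|\langle x\rangle\delta J\|_2+\|\langle x\rangle^2\delta J;H^{-1}\|\lesssim\kappa Nt^{\beta-1/2}.$$
Since $\delta\rho=-\int_0^t\nabla\cdot\delta J\,ds$, the previous interpolation yields $\|(\delta\rho,\delta J);Y\|\lesssim\kappa Nt^{\beta+1/4}$. A factor $t^{1/8}$ absorbs the logarithms. ∎

**Proposition 5.1.** *Assume (A1)–(A3). For small $\tau$, the system (2.8) has a solution on $I$ such that $z$ is of size $h$ and (5.12) holds with $m=h$. It is the only solution such that, for some $\mu\ge0$ and $\alpha>1$,*

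$$w=O(\ell^\mu;Z^3),\qquad K-B_0=O(\ell^\mu;\dot H^1),\qquad\langle x\rangle(w-w_a)=O(t^\alpha;L^2).\tag{5.14}$$

**Proof.** *Existence.* By Lemma 5.2 with $m=t^{7/4}$, we have $\Gamma z=O^1(h;Y)\cap O(t^{5/4};Y^1)$ uniformly on $\mathcal R$. Thus $\Gamma$ maps $\mathcal R$ into itself for small $\tau$. By Lemma 5.3,
$$N_{7/4}(\Gamma z-\Gamma z')\le C\tau^{1/8}N_{7/4}(z-z'),$$
so $\Gamma$ has a fixed point for small $\tau$. That point satisfies $z=\Gamma z=O^1(h;Y)$, and Lemma 5.2 with $m=h$ gives the stated bounds.

*Uniqueness.* Let $(w',z')$ be a solution satisfying (5.14), where we may assume $\alpha\le3/2$. In the notation of Lemma 5.1, $z-z'=(\delta\rho,\delta J)$. By (3.9) and (5.11), $\zeta(w,K)$ and $\zeta(w',K')$ are $\lesssim1$ in $Y^1$. Hence $\|G;\ddot H^2\|\lesssim1$ by Lemma 3.1, and Lemmas 5.1 and 5.3 apply.

We have $\|\langle x\rangle q\|_2\lesssim t^\alpha$, and $\|\nabla q\|_2\lesssim t^{1/2}$ by interpolation. By (5.6), (5.8) and Lemma 3.1, a bound $\|\nabla G\|_2\lesssim t^\sigma$ with $\sigma\ge0$ implies
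$$\|z-z';Y^0\|+\|\nabla G\|_2\lesssim t^\alpha+t^{1+\sigma}.$$
Starting from $\sigma=0$, two steps show that the left side is $\lesssim t^\alpha$. Then (5.7), (2.9) and interpolation give $\|z-z';Y\|\lesssim t^{\alpha+1/2}$.

Thus $N_\beta(z-z')<\infty$ for some $\beta>3/2$. Iterating (5.13), we obtain
$$N_\beta(z-z')\le N_{\beta+n/8}(z-z')\le N_\beta(z-z')\prod_{j=0}^{n-1}\frac C{\beta-3/2+j/8}.$$
The product tends to zero. Hence $z=z'$, and $w=w'$ by Proposition 4.1. ∎

## 6. The asymptotic functions and their remainders

Let $\chi$ be smooth, real and even, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set $\chi_L=\chi(-it^{1/2}\nabla)$ and $\chi_S=1-\chi_L$. The multipliers $\Lambda^2\chi_L$ and $D\chi_L$ are uniformly bounded, and

$$\|\chi_Sf;H^k\|+\|(D\chi_S)f;H^k\|\le Ct\|\nabla^2f;H^k\|.\tag{6.1}$$

With the abbreviations
$$\Phi(\rho)=g(\rho)-\chi_L\,x\cdot\mathcal F(x\rho),\qquad V_n=x\cdot\mathcal F(tJ_n)-\chi_S\,x\cdot\mathcal F(x\rho_n)\quad(n=0,1),$$
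we define successively

$$\begin{aligned}&w_0=U(t)w_+,\qquad\rho_0=|w_0|^2,\qquad\varphi_0=\int_1^t\Phi(\rho_0)\frac{ds}s,\\&K_0=\nabla\varphi_0-\mathcal F(x\rho_0),\qquad J_0=\mathcal J(w_0,K_0),\end{aligned}\tag{6.2}$$

$$\begin{aligned}&w_1=-i\int_0^tL(K_0,V_0)w_0\frac{ds}s,\qquad\rho_1=2\,\mathrm{Re}\,\bar w_0w_1,\qquad\varphi_1=\int_0^t\Phi(\rho_1)\frac{ds}s,\\&K_1=\nabla\varphi_1+\mathcal F(tJ_0-x\rho_1),\qquad J_1=\mathrm{Im}(\bar w_0\nabla_{K_0}w_1+\bar w_1\nabla_{K_0}w_0)-K_1\rho_0.\end{aligned}\tag{6.3}$$

Each of $w_a,\varphi_a,\rho_a,J_a$ is the sum of the terms with indices $0$ and $1$. The functions $w_a$, $\varphi_a$, $B_a$ are then exactly those of GV, formulas (6.1)–(6.3) and (7.7). As in GV we also set $\varphi_b=(\ln t)\,x\cdot B_+$, where $B_+=-\mathcal F(x|w_+|^2)$ does not depend on $t$.

**Lemma 6.1.** *Let $w_+\in Z^5$. Then $w_a\in\mathcal C^1((0,1],Z^3)$, $B_+\in\ddot H^2$, and*

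$$\begin{gathered}w_1,\ w_a-w_+=O^1(t\ell^2;Z^3),\qquad\nabla\varphi_a,\ \nabla\varphi_b,\ K_0=O^1(\ell;\ddot H^2),\\K_1=O^1(t\ell^2;\ddot H^2),\qquad\mathcal F(tJ_1)=O^1(t^2\ell^3;\ddot H^2),\qquad D(\varphi_a-\varphi_b)=O(1;\ddot H^2),\\V_0=O^1(t\ell;\dot H^1),\qquad V_1=O^1(t^2\ell^3;\dot H^1),\qquad V_0,V_1=O(t\ell^2;\ddot H^2).\end{gathered}$$

**Proof.** We follow the order of the definitions, using Lemma 3.1, (6.1) and the product rules of Section 3. Each step preserves continuity in time.

*Order zero.* We have $w_0=O(1;Z^5)$ and $Dw_0=\frac{it}2\Delta w_0=O(t;Z^3)$. Hence $\langle x\rangle^2\rho_0=O(1;H^4)\cap O^1(1;H^2)$, and
$$\mathcal F(x\rho_0),\ \nabla(x\cdot\mathcal F(x\rho_0)),\ \nabla g(\rho_0)=O(1;\ddot H^4)\cap O^1(1;\ddot H^2).$$
The same holds with $|w_+|^2$ in place of $\rho_0$, which takes care of $B_+$ and $\nabla\varphi_b$. It follows that
$$\nabla\varphi_0,\ K_0=O(\ell;\ddot H^4)\cap O^1(\ell;\ddot H^2),\qquad\langle x\rangle J_0=O^1(\ell;H^2),$$
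and therefore
$$\mathcal F(tJ_0),\ x\cdot\mathcal F(tJ_0)=O^1(t\ell;\ddot H^3),\qquad\chi_S\,x\cdot\mathcal F(x\rho_0)=O(t;H^3)\cap O^1(t;H^1).$$
This gives the bounds on $V_0$. It also shows that the coefficients of $L(K_0,V_0)$ are $O(t\ell^2;\ddot H^3)$, whence $w_1=O^1(t\ell^2;Z^3)$.

*Order one.* Now $\langle x\rangle^2\rho_1=O^1(t\ell^2;H^2)$, so that
$$\mathcal F(x\rho_1),\ x\cdot\mathcal F(x\rho_1),\ \varphi_1=O^1(t\ell^2;\ddot H^3),\qquad\chi_S\,x\cdot\mathcal F(x\rho_1)=O^1(t^2\ell^2;H^1).$$
This gives the bound on $K_1$, and then $\langle x\rangle J_1=O^1(t\ell^3;H^2)$. Hence $\mathcal F(tJ_1)$ and $x\cdot\mathcal F(tJ_1)$ are $O^1(t^2\ell^3;\ddot H^3)$, and the bounds on $V_1$ follow.

Finally,
$$D(\varphi_a-\varphi_b)=g(\rho_a)+\chi_S\,x\cdot\mathcal F(x\rho_a)-x\cdot\mathcal F\big(x(\rho_a-|w_+|^2)\big).$$
Each term is $O(1;\ddot H^2)$, the last one because $\langle x\rangle^2(\rho_a-|w_+|^2)=O(t\ell^2;H^2)$. ∎

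**Proposition 6.1.** *Let $w_+\in Z^5$ and assume (3.9) and (3.10). Then (A1)–(A3) hold.*

**Proof.** By (2.7), $K_a=B_0+K_*$ and $V_a=x\cdot B_0+V_*$, where $K_*=K_0+K_1+\mathcal F(tJ_1)$ and $V_*=V_0+V_1$. Thus (A1) and (A2) follow from Lemma 6.1.

*The remainder $R_1$.* Since $iDw_a=H(K_0,V_0)w_0$,
$$R_1=H(K_*,V_*)w_1+\big(L(K_*,V_*)-L(K_0,V_0)\big)w_0+t\big(iB_0\cdot\nabla+K_*\cdot B_0+\tfrac12B_0^2+\check B_0\big)w_a .$$
The coefficients of $L(K_*,V_*)$ are $O^1(t\ell^2;\dot H^1)$, and those of $L(K_*,V_*)-L(K_0,V_0)$ are $O^1(t^2\ell^3;\dot H^1)$. By (3.3), the first two terms are $O^1(h;Z^1)$.

For the third term, let $b$ be $B_0$, $\check B_0$, $B_0^2$, or the image of one of them under $D$. All these functions satisfy (3.9) and (3.10). For $n=0,1$ and $f\in Z^2$,
$$\begin{aligned}|b\nabla^nw_+|_1&\le C\big(\|\langle x\rangle b\nabla^nw_+\|_2+t^{1/2}\|(\nabla b)\nabla^nw_+\|_2+t^{1/2}\|b\|_2\big)\le Ct,\\|bf|_1&\le C\big(\|b\|_\infty|f|_1+t^{1/2}\|\nabla b\|_2\|f\|_\infty\big)\le C\|f;Z^2\|.\end{aligned}$$
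We apply the second bound to $f=\nabla^n(w_a-w_+)=O^1(t\ell^2;Z^2)$. Multiplication by $K_*$ costs one factor $\ell$. The third term is therefore $O^1(t^2\ell^3;Z^1_t)$.

*The remainder $R_2$.* Its density is $|w_1|^2$, and $\langle x\rangle^2|w_1|^2=O^1(h;H^2)$. Its current is
$$\mathcal J(w_1,K_0)-K_1(\rho_1+|w_1|^2)-\mathcal F(tJ_1)|w_a|^2-B_0|w_a|^2 .$$
After multiplication by $\langle x\rangle$, the first three terms are $O^1(t^2\ell^5;H^2)$. Writing again $w_a=w_++(w_a-w_+)$, we get from (3.9) and (3.10)
$$B_0w_a=O^1(t^{3/2}\ell^2;L^2)\cap O(t^{1/2}\ell^2;H^1).$$
Since $\langle x\rangle w_a=O^1(1;H^2)$, the same bounds hold for $\langle x\rangle B_0|w_a|^2$. Hence $R_2$ is of size $h$. ∎

## 7. Final results

We begin with the system (2.6).

**Proposition 7.1.** *Let $w_+\in Z^5$ and assume (3.9) and (3.10). For small $\tau$, (2.6) has a solution $(v,B)$ on $I$ such that $w=e^{i\varphi_a}v$ satisfies (5.12) with $m=h$. Let $(\rho,J)=\zeta(v,B)$, and write $B-B_a=G_1+G_2$ with $G_1=-\mathcal F(x(\rho-\rho_a))$ and $G_2=\mathcal F(t(J-J_a))$. Then*

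$$\begin{aligned}G_1,\ x\cdot G_1&=O^1(h;H^1)\cap O(t^{-1/2}h;H^2),\\G_2,\ x\cdot G_2&=O^1(t^{1/2}h;H^1)\cap O(t^{-1/2}h;H^2),\end{aligned}\tag{7.1}$$

*and these four functions lie in $\mathcal C(I,H^2)\cap\mathcal C^1(I,H^1)$. The solution is the only one such that, for some $\mu\ge0$ and $\alpha>1$,*

$$v=O(\ell^\mu;Z^3),\qquad B-B_0=O(\ell^\mu;\dot H^1),\qquad\langle x\rangle(v-v_a)=O(t^\alpha;L^2).\tag{7.2}$$

**Proof.** Combine Propositions 5.1 and 6.1. Since $z$ is of size $h$, Lemma 3.1 with $k=-1,0,1$ gives (7.1) and the continuity. By (3.7) at $t=1$ and Lemma 6.1, the factors $e^{\pm i\varphi_a}$ act on $Z^3$ with norm at most $C\ell^3$. Hence (7.2) is equivalent to (5.14). ∎

The amplitude and phase of GV, which we have not needed, can be recovered afterwards. Their auxiliary system (2.41), with their initial condition on the phase, amounts to (2.6) for $v=e^{-i(\varphi_a+\psi)}w^\sharp$, coupled with

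$$\psi=\int_0^t\Phi(|w^\sharp|^2-\rho_a)\,\frac{ds}s.\tag{7.3}$$

Their variables $q$ and $\sigma$ are $w^\sharp-w_a$ and $\nabla\psi$. The next statement and (7.1) together form Proposition 7.1 of GV.

**Proposition 7.2.** *Under the assumptions of Proposition 7.1, the system (2.6), (7.3) has a solution with the same $(v,B)$, such that $w^\sharp\in\mathcal C(I,Z^3)\cap\mathcal C^1(I,Z^1)$ and*
$$|w^\sharp-w_a|_3+|D(w^\sharp-w_a)|_1\le Ch,\qquad\nabla\psi=O^1(h;H^2_t).$$
*It is the only solution with $w^\sharp=O(1;Z^3)$, $B-B_0=O(1;\dot H^1)$ and $\langle x\rangle(w^\sharp-w_a)=O(t^\alpha;L^2)$ for some $\alpha>1$.*

**Proof.** Let $r=|v|^2-\rho_a$, and let $m=h$ or $m=t^\alpha$. By Lemma 3.1 and the boundedness of $\Lambda^2\chi_L$,

$$\langle x\rangle^2r=O(m;L^2)\cap O(m/t;H^1)\quad\Longrightarrow\quad\psi,D\psi\in\dot H^1,\quad\nabla\psi=O^1(m;H^2_t).\tag{7.4}$$

For the solution of Proposition 7.1 this applies with $m=h$. We set $w^\sharp=e^{i\psi}w$ and $q=w-w_a$. Then
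$$w^\sharp-w_a=e^{i\psi}q+(e^{i\psi}-1)w_a,\qquad D(w^\sharp-w_a)=e^{i\psi}(Dq+iwD\psi)+(e^{i\psi}-1)Dw_a .$$
For $a=\psi$ or $a=D\psi$ we have
$$|af|_3\le C\big(\|\langle x\rangle af\|_2+t\|af;Z^3\|\big)\le C\|\Lambda^2\nabla a\|_2\|f;Z^3\|\le Ch\|f;Z^3\| .$$
Since $e^{i\psi}-1=i\int_0^1e^{i\lambda\psi}\psi\,d\lambda$, the estimates and the regularity follow from (3.7) and (5.12).

Now take any solution in the uniqueness class, where we may assume $\alpha<2$. Then $\langle x\rangle^2r=O(t^\alpha;L^2)\cap O(1;H^2)$. By interpolation, (7.4) applies with $m=t^\alpha$. Thus $\|\psi\|_6\le Ct^\alpha$ and $\nabla\psi=O(1;H^2)$, so that $(v,B)$ satisfies (7.2). This determines $(v,B)$, hence $\psi$ and $w^\sharp$. ∎

This covers the uniqueness class of GV, where $t^\alpha$ is replaced by a majorant $h_1$. There $h_1/t$ is nondecreasing and $y=\int_0^ts^{-2}h_1\,ds$ satisfies $y\le cDy$. Hence $y\le Ct^{1/c}$ and $h_1(t)\le Ct\,y(2t)\le Ct^{1+1/c}$.

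We finally return to the original variables and prove Proposition 7.2 of GV. Let $\tilde u=U(-t)u$, $\tilde u_a=U(-t)u_a$ and $\epsilon(t)=t^{-2}(1+\ln t)^4$.

**Proposition 7.3.** *Assume (H1)–(H3). Then there exist $T\ge1$ and a solution $(u,A)$ of (1.1), (2.1) on $[T,\infty)$ with the following properties.*

*(1) For $j+n\le1$ and $2j+k+n\le3$, we have $x^k\partial_t^j\nabla^n\tilde u\in\mathcal C(L^2)$ and*

$$\|x^k\partial_t^j\nabla^n(\tilde u-\tilde u_a)\|_2\le Ct^{k/2-j}\epsilon(t).\tag{7.5}$$

*With $E=\exp(-i\varphi_b(1/t,x/t))$, we have $\partial_t\nabla U(-t)Eu\in\mathcal C(L^2)$ and*

$$\|\partial_t\nabla U(-t)E(u-u_a)\|_2\le Ct^{-1}\epsilon(t).\tag{7.6}$$

*For $n=0,1$, $2\le r\le\infty$ and $\delta=3/2-3/r$,*

$$\|x^n(u-u_a)\|_r\le Ct^{n-\delta/2}\epsilon(t).\tag{7.7}$$

*(2) The functions $A$ and $\langle x\rangle^{-1}S(x\cdot A)$ lie in $\mathcal C(\dot H^1)$, and $SA\in\mathcal C(H^1)$. The second derivatives in $x$ of $A-A_0$ and $x\cdot(A-A_0)$ lie in $\mathcal C(L^2)$. The difference $A_-=A-A_a$ satisfies*

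$$\begin{aligned}\|\nabla^kS^jA_-\|_2+t^{-1}\|\nabla^kS^j(x\cdot A_-)\|_2&\le Ct^{1/2-k}\epsilon(t)\qquad(j,k\le1),\\\|\nabla^2A_-\|_2+t^{-1}\|\nabla^2(x\cdot A_-)\|_2&\le Ct^{-1}\epsilon(t),\end{aligned}\tag{7.8}$$

*and all the functions in (7.8) lie in $\mathcal C(L^2)$.*

*(3) It is the only solution whose transform (2.2) satisfies (7.2).*

**Proof.** By Lemma 3.2, Proposition 7.1 applies. We define $(u,A)$ by (2.2), with $T=1/\tau$. Part (3) is then immediate.

*Part (1).* We work first with $t\in I$. Let $f$ be $w$ or $w-w_a$, and set $y=e^{-i\varphi_a}f$ and $y_b=e^{i\varphi_b}y$. By Lemma 6.1 and (3.7), the phase factors are uniformly bounded on $H^k_t$ and $Z^k_t$ for $k\le3$. Moreover $D(\varphi_a-\varphi_b)=O(1;\ddot H^2)$, and $\|\Lambda(fD\varphi_b)\|_2=\|\Lambda(B_+\cdot xf)\|_2\le C|f|_2$. Therefore
$$|y|_3+\|\Lambda Dy\|_2+|y_b|_3+|Dy_b|_1\le C(|f|_3+|Df|_1).$$
Since $DU(-t)=U(-t)(D-\frac{it}2\Delta)$, the same holds for $U(-t)y$ and $U(-t)y_b$. All the operators involved are strongly continuous in $t$, so continuity in time is preserved.

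For $t\ge T$, (2.2) says that the Fourier transform of $\tilde u(t)$ is the complex conjugate of $U(-1/t)v(1/t)$. Replacing $u$ by $Eu$ replaces $v$ by $e^{i\varphi_b}v$. The choice $f=w$ thus gives the regularity, and the choice $f=w-w_a$ gives (7.5) and (7.6), since $h(1/t)=\epsilon(t)$. With the latter choice, the rescaled Sobolev inequality gives
$$\|x^n(u-u_a)(t)\|_r=t^{n-\delta}\|x^ny(1/t)\|_r\le Ct^{n-\delta/2}|y(1/t)|_3,$$
which proves (7.7).

*Part (2).* For $G=G_1+G_2$ we have
$$S^jA_-(t,x)=-t^{-1}((-D)^jG)(1/t,x/t),\qquad S^j(x\cdot A_-)(t,x)=-((1-D)^j(x\cdot G))(1/t,x/t).$$
Hence (7.8) and the associated continuity follow from Proposition 7.1 by scaling.

Next, $B-B_0=\mathcal F(M)$ with $M=tJ-x\rho$. By the proof of Lemma 6.1 and the size of $z$, we have $\langle x\rangle M=O(1;H^1)$ and $\langle x\rangle DM=O(t\ell^2;L^2)$. Lemma 3.1 gives
$$B-B_0\in\mathcal C(\ddot H^2),\qquad\nabla(x\cdot(B-B_0))\in\mathcal C(\dot H^1),\qquad D(B-B_0)\in\mathcal C(H^1).$$
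By (H2), $A_0$ and $SA_0$ lie in $\mathcal C(H^1)$. Finally $S(x\cdot A)=x\cdot(SA+A)$, and $x/\langle x\rangle$ acts on $\dot H^1$ by Hardy's inequality. This proves the remaining assertions. ∎

**Remark 7.1.** GV assert that the second derivatives of $A$ and $x\cdot A$ themselves lie in $\mathcal C(L^2)$. By Part (2), this holds exactly when it holds for the given free field $A_0$, and that does not follow from (H2) and (H3). For example, take $\dot A_+=0$ and $A_+=\chi(x)|x|^{-3/4}\,e\times x$, with $\chi$ radial and $e\ne0$ a fixed vector. These data are divergence free and satisfy (H2) and (H3), but $A_+\notin H^2$. This is the only assertion of GV that we have changed.
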